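\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{RHF}{Riemann--Hurwitz Formula}
\newtheorem*{SCH}{Schur's Theorem}
\newtheorem*{SMI}{Smith's Inequality}
\newtheorem*{BOR}{Borel's Theorem}
\newtheorem*{MST}{Theorem of Mundet i Riera and S\'aez-Calvo}
\newtheorem*{ACY}{Acyclicity Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The most symmetric surfaces in closed manifolds}
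\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on the closed surface $\Sigma_g$ of genus $g>1$, and let the action extend over a fixed closed manifold $M$, all orientations being preserved. If $M$ is any orientable 3-manifold other than $T^3$, then $|G|\le 4g+O(\sqrt g)$. Thus $T^3$ is the only one in which $12(g-1)$ is reached infinitely often. If $M$ is any 4-manifold, then $|G|\le 48(g-1)$ for all large $g$. Both bounds are sharp.

The second bound holds because only finitely many Hurwitz groups act on a given closed 4-manifold. We construct a closed 5-manifold on which infinitely many of them act.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We write $\Sigma_g$ for the closed orientable surface of genus $g>1$ and $T^d$ for the $d$-torus. Ambient manifolds are smooth and connected, and group actions are smooth and faithful unless they are induced ones. This paper is about the following question.

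Fix a closed manifold $M$. How large can a finite group acting on $\Sigma_g$ be if its action extends over $M$, and which manifolds allow the largest groups?

With no ambient manifold, the order of an orientation preserving group is at most $84(g-1)$ by Hurwitz. The question has so far been studied one manifold at a time. For $S^3$, Wang, Wang, Zhang and Zimmermann \cite{WWZZ} found the maximum order in every genus. With 23 exceptions it is $4(\sqrt g+1)^2$ when $g$ is a square and $4(g+1)$ otherwise. For $T^3$, Bai, Robins, Wang and Wang \cite{BRWW} proved the bound $12(g-1)$ and reached it in infinitely many genera, and Wang and Zimmermann \cite{WZ} classified the surfaces that reach it. Here we treat all closed orientable 3-manifolds and all closed 4-manifolds.

\begin{definition}
An action of a finite group $G$ on $\Sigma_g$ is \emph{extendable over $M$} if some embedding $\Sigma_g\hookrightarrow M$ is equivariant for some action of $G$ on $M$. Following the notation of \cite{BRWW}, we set:

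$E_+(\Sigma_g,M)$: the largest order of such a group preserving the orientation of $\Sigma_g$;

$E^+_+(\Sigma_g,M)$, for orientable $M$: the largest order of such a group preserving the orientations of both $\Sigma_g$ and $M$.
\end{definition}

\begin{definition}
A \emph{Hurwitz group} is a nontrivial finite quotient of
$$\Delta=\langle x,y,z\mid x^2=y^3=z^7=xyz=1\rangle.$$
\end{definition}

A Hurwitz group is perfect, and it is normally generated by the element $z$ of order 7. An orientation preserving group of order greater than $48(g-1)$ on $\Sigma_g$ is a Hurwitz group of order $84(g-1)$.

Theorem \ref{upper} contains the upper bounds. Theorem \ref{sharp} shows that its constants, and the dimension in its second part, cannot be improved.

\begin{theorem}\label{upper}
(1) Let $M$ be a closed orientable 3-manifold other than $T^3$. There is a constant $C$ such that, for every $g>1$,
$$E^+_+(\Sigma_g,M)\le 4(g-1)+C\sqrt g .$$
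If $M$ is neither a spherical space form nor $S^2\times S^1$, then $C\sqrt g$ can be replaced by $C$.

(2) Let $M$ be a closed 4-manifold. Only finitely many Hurwitz groups act on $M$. Hence, for all but finitely many $g$,
$$E_+(\Sigma_g,M)\le 48(g-1).$$
\end{theorem}

\begin{theorem}\label{sharp}
(1) For all $g,h>1$ we have $E^+_+(\Sigma_g,\Sigma_h\times S^1)\ge 4(g-1)$.

(2) Let $n\ge1$. For $d=4,5$ we have $E_+(\Sigma_g,T^d)\le 48(g-1)$ in every genus, with equality when $g=n^4+1$. For $d\ge6$ and $g=2n^6+1$ we have $E_+(\Sigma_g,T^d)=84(g-1)$.

(3) There is a closed 5-manifold on which infinitely many Hurwitz groups act.
\end{theorem}

The term $\sqrt g$ in Theorem \ref{upper} (1) is needed for $S^3$, by \cite{WWZZ}.

Theorem \ref{upper} (1) is proved in \S2. We first refine the Jordan theorem of Zimmermann \cite{Zi} and the bounds of Kojima \cite{Ko}: outside $T^3$, every square in $G$ centralizes an abelian subgroup of bounded index. A rotation of order at least three then almost centralizes that subgroup, which leaves little room for $\Sigma_g/G$.

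Theorem \ref{upper} (2) is proved in \S3. The theorem of Mundet i Riera and S\'aez-Calvo \cite{MS} leads to a large subgroup $(\Z/m)^3$. If this subgroup acts freely, we use an Euler characteristic count in the manner of Hausmann and Weinberger \cite{HW}. If not, we let $m\to\infty$ in the chain complex of the free part and apply commutative algebra. The use of commutative algebra for free actions goes back to Carlsson \cite{Ca}, and for large abelian actions it appears in \cite{Mu}. The examples for Theorem \ref{sharp} are in \S4 and \S5.

Let $h_d$ be the supremum, over closed $d$-manifolds $M$, of
$$\limsup_{g\to\infty}\frac{E_+(\Sigma_g,M)}{g-1}.$$
For $d=3$ we take orientable $M$ and use $E^+_+$. Together with \cite{BRWW}, the two theorems give the following.

\begin{corollary}
We have $h_3=12$, $h_4=48$ and $h_d=84$ for $d\ge6$, and each value is attained by the torus. Among closed orientable 3-manifolds, $T^3$ is the only one whose upper limit exceeds $4$. The least dimension of a closed manifold on which infinitely many Hurwitz groups act is five.
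\end{corollary}

One dimension is left open. We know that $h_5$ is $48$ or $84$, but we have not been able to decide which. The actions in Theorem \ref{sharp} (3) do not extend Hurwitz actions on surfaces, see Remark \ref{last}.

\begin{conjecture}
$h_5=48$.
\end{conjecture}

\section{Upper bounds of extendable finite groups in dimension three}

In \S2 and \S3, \emph{bounded} means bounded in terms of $M$ alone, and $C$ denotes a bounded constant that may change from line to line. For an abelian group $A$ we write $A^c$ for the subgroup of $c$-th powers. Four classical results will be used; see \cite{Br} for the third and \cite{CR} for the fourth.

\begin{RHF}
Let $G$ act on $\Sigma_g$ preserving orientation, and let the quotient have genus $g'$ and branch indices $q_1\le\dots\le q_k$. Then
$$2g-2=|G|\Big(2g'-2+\sum_j\big(1-\tfrac1{q_j}\big)\Big).$$
If $g'=0$, then $G$ is generated by elements $x_j$ of order $q_j$, each with a fixed point, and $x_1\cdots x_k=1$.
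\end{RHF}

\begin{SCH}
If the center of a group has index $n$, then the order of the commutator subgroup is bounded in terms of $n$.
\end{SCH}

\begin{SMI}
If $y$ is a diffeomorphism of prime order $p$ of a closed manifold $M$, then $\dim H_*(\Fix y;\F_p)\le\dim H_*(M;\F_p)$.
\end{SMI}

The right side is at most a number $\beta$ that does not depend on $p$.

\begin{BOR}
Let a finite group act on a closed aspherical manifold with fundamental group $\pi$. In the group of all lifts to the universal cover, the centralizer of $\pi$ is torsion free.
\end{BOR}

We also use geometrization and the following facts about closed orientable 3-manifolds.

(a) A finite group acting on a spherical space form, or on $S^2\times S^1$, preserves a geometric structure \cite{DL,MSc}.

(b) If $M$ is aspherical, the finite subgroups of $\Out(\pi_1M)$ have bounded order \cite{Ko,Mc}. The center of $\pi_1M$ is trivial or infinite cyclic unless $M=T^3$, and the quotient of $\pi_1M$ by its center is virtually torsion free. So the finite subgroups of $\Aut(\pi_1M)$ have bounded order too. By Borel's Theorem, periodic maps with a fixed point have bounded order.

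(c) A finite group acting on a reducible manifold preserves a nonempty finite family of disjoint essential spheres whose complementary pieces become irreducible when capped by balls \cite{MSY,JR}.

\begin{lemma}\label{structure}
Let $M\ne T^3$ be a closed orientable 3-manifold, and let a finite group $G$ act on $M$ preserving orientation. Then $G$ has an abelian normal subgroup $A$ of bounded index which is generated by two elements and is centralized by the square of every element of $G$. If $M$ is neither spherical nor $S^2\times S^1$, then $A$ can be taken cyclic.
\end{lemma}

\begin{proof}
\emph{Case 1: $M$ is spherical or $S^2\times S^1$.} By (a), $G$ is a quotient of a finite subgroup $\widetilde G$ of $S^3\times S^3$, or of a discrete virtually cyclic subgroup $\widetilde G$ of $O(3)\times\operatorname{Isom}(\mathbb R)$. Each of the two projections of $\widetilde G$ has a normal subgroup $K_i$ of index at most 120 which lies in a one-parameter subgroup and on which $\widetilde G$ acts by $\pm1$. The group $\widetilde G\cap(K_1\times K_2)$ is discrete in a connected abelian Lie group of dimension two, so it has two generators. Let $A$ be its image in $G$.

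\emph{Case 2: $M$ is aspherical.} Put $\pi=\pi_1M$, and let $A$ be the kernel of $G\to\Out(\pi)$. It has bounded index by (b). We have $A=L/Z(\pi)$, where $L$ is the centralizer of $\pi$ in the group of lifts. Now $L$ is torsion free, and $Z(\pi)$ is a central cyclic subgroup of finite index. By Schur's Theorem $L$ is abelian, hence trivial or infinite cyclic. So $A$ is cyclic and $G$ acts on it by $\pm1$.

\emph{Case 3: $M$ is reducible and is not $S^2\times S^1$.} Take the spheres given by (c), and keep only the outermost ones in each parallel family. By Kneser's finiteness theorem their number is then bounded. The normal subgroup $G_0$ that preserves both sides of every sphere has bounded index, and it acts on each sphere as a finite subgroup of $SO(3)$. We may assume that $|G_0|$ is large, since otherwise $A=1$ will do. Then $G_0$ has a characteristic cyclic subgroup $A=\langle\rho\rangle$ of index at most two. On each sphere $S$, the map $\rho$ is a rotation through an angle $\pm\theta_S$ of order $|A|$.

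Let $P$ be a capped piece. It is $S^3$ or a prime summand of $M$, and $\rho$ extends to $P$, fixing the centers of the caps. As $|A|$ is large, (b) shows that $P$ is not aspherical. So $P=S^3/\Gamma$, and by (a) we may take $\rho$ to be an isometry. Put $e=|\Aut\Gamma|$. The $e$-th power of a lift of $\rho$ centralizes $\Gamma$, so all lifts of $\rho$ have the same $e|\Gamma|$-th power. This power is nontrivial because $|A|$ is large, so it fixes at most one great circle. Every lift with fixed points must fix that same circle. Thus $\Fix\rho$ is connected in $P$, and the angles $\theta_S$ agree up to sign on all the spheres adjacent to $P$.

Since $M$ is connected, there is one angle $\pm\theta$ for all the spheres. If $x\rho x^{-1}=\rho^u$ with $x\in G$, this map rotates each sphere through $\pm\theta$ and also through $\pm u\theta$. Hence $u\equiv\pm1$ modulo $|A|$.
\end{proof}

\begin{lemma}\label{axis}
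In Lemma \ref{structure}, the normal subgroup $A'=A^{\beta!}$ has bounded index in $G$. It is centralized by every $x\in G$ of order at least three that has a fixed point in $M$.
\end{lemma}

\begin{proof}
The index is bounded because $A$ has two generators. Let $\gamma$ be a circle in $\Fix x$, and let $y$ be a power of $x^2$ of prime order. Then $\gamma$ is a component of the link $\Fix y$. Since $A$ commutes with $y$, it permutes the oriented components of this link, of which there are at most $\beta$. So every $a\in A'$ preserves $\gamma$, its orientation, and the orientation of its normal bundle. The maps $axa^{-1}$ and $x$ therefore fix $\gamma$ pointwise and rotate its normal planes through the same angle. Two elements of a finite group that agree to first order at a point are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} (1)]
Let $G$ act on $(M,\Sigma_g)$ preserving both orientations, and suppose that $|G|>4(g-1)$. By the Riemann--Hurwitz Formula, $\Sigma_g/G$ is a sphere with branch indices
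$$(q_1,q_2,q_3),\qquad (2,2,2,k)\ \text{with } k\ge3,\qquad\text{or}\qquad (2,2,3,k)\ \text{with } k=3,4,5 .$$
Let $G_1$ be the centralizer of $A'$. It has bounded index, and by Schur's Theorem its commutator subgroup has bounded order.

The group $G/G_1$ has exponent at most two, and Lemma \ref{axis} gives $x_j\in G_1$ whenever $q_j\ge3$. So at most three of the $x_j$ are nontrivial in $G/G_1$, and their product there is 1. The covering $\Sigma_g/G_1\to\Sigma_g/G$ is therefore trivial, or a double covering with two branch points, or a $(\Z/2)^2$-covering with three branch points. In each case $\Sigma_g/G_1$ is a sphere. Hence $G_1$ is generated by elements with fixed points on $\Sigma_g$, and the order of each of them divides some $q_j$.

Suppose first that there are three branch points. At most one $q_j$ is 2, so $G_1=G$. The inequality $|G|>4(g-1)$ says that $\sum 1/q_j>1/2$, so $q_1\le5$. As $x_1$ and $x_2$ generate $G$, we get $|G|\le C|G/[G,G]|\le Cq_2$. Therefore
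$$|G|-4(g-1)=2|G|\Big(\frac1{q_1}+\frac1{q_2}+\frac1{q_3}-\frac12\Big)\le\frac{4|G|}{q_2}\le C .$$

Suppose now that there are four. The abelianization of $G_1$ has exponent dividing $6k$, and $A'$ maps to it with bounded kernel. So $|G|\le Ck^\delta$, where $\delta=1$ if $A$ is cyclic and $\delta=2$ otherwise. For $(2,2,3,k)$ this bounds $|G|$. For $(2,2,2,k)$ we have $|G|\le12(g-1)$ and
$$|G|-4(g-1)=\frac{2|G|}{k}\le C|G|^{1-1/\delta}.$$
The right side is at most $C\sqrt g$, and it is bounded when $\delta=1$.
\end{proof}

\begin{remark}
The passage to subgroups of index two and four in \cite[\S2]{BRWW} applies without change. So if $M\neq T^3$ is a closed orientable 3-manifold, every action on $\Sigma_g$ that extends over $M$ has order at most $16g+O(\sqrt g)$, with no condition on orientations.
\end{remark}

\section{Upper bounds of extendable finite groups in dimension four}

An action on a non-orientable manifold lifts to the orientation cover, and a perfect group preserves the orientation of an orientable manifold. So in this section $M$ is a closed oriented 4-manifold, and $G$ is a Hurwitz group acting on it. Our task is to bound $|G|$. Two more results are needed; they are \cite[Theorems 1.1 and 1.2]{MS} and a case of \cite[I.1.8]{PS}.

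\begin{MST}
Every finite group acting on $M$ has a subgroup of bounded index that is nilpotent of class at most two. If a finite group $N$ of class at most two acts on $M$, then either $N$ has an abelian subgroup of bounded index, or the fixed set of some $u\in[N,N]$ is a nonempty disjoint union of tori.
\end{MST}

\begin{ACY}
Let $R$ be a Noetherian local ring of depth three. A complex $0\to D_3\to D_2\to D_1\to D_0\to0$ of finitely generated free $R$-modules with homology of finite length is exact in positive degrees.
\end{ACY}

Recall that a finite group acting on $T^2$ has a normal subgroup of index at most 12 that is trivial on $H_1(T^2)$. This subgroup acts freely, and it is abelian with two generators. In particular the whole group is solvable.

\begin{lemma}\label{ranktwo}
Every action of a Hurwitz group by automorphisms on a finite abelian group $V$ with two generators is trivial.
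\end{lemma}

\begin{proof}
We may assume that $V$ is a $p$-group. The action on $V/V^p$ has a perfect image, which we may regard as a subgroup of $SL(2,\F_p)$. For $p=2$ this group is solvable. For odd $p$ its only involution is central, so the image, being generated by $x$ and $y$, is abelian. In both cases the image is trivial. The automorphisms of $V$ that are trivial on $V/V^p$ form a $p$-group, which has no nontrivial perfect subgroup.
\end{proof}

\begin{lemma}\label{abelian}
The group $G$ has an abelian normal subgroup $Z$ of bounded index.
\end{lemma}

\begin{proof}
Let $N$ be a subgroup of bounded index and class at most two. If $N$ has an abelian subgroup of bounded index, we take the normal core of that subgroup in $G$.

Otherwise there is a central element $u\in N$ whose fixed set is a nonempty union of tori. Their number is bounded, by Smith's Inequality for a power of $u$ of prime order. So a subgroup $H\subset N$ of bounded index preserves one torus $F$ and is trivial on $H_1(F)$. The elements of $H$ fixing $F$ pointwise rotate its oriented normal planes, so they are central in $H$, as in Lemma \ref{axis}. The quotient of $H$ by these elements is abelian with two generators.

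Let $N'$ be the normal core of $H$ in $G$, and let $Z$ be the center of $N'$. Then $N'/Z$ is abelian with two generators, so it is central in $G/Z$ by Lemma \ref{ranktwo}. As $G/Z$ is perfect, Schur's Theorem bounds its order.
\end{proof}

The next two lemmas concern free actions of $(\Z/m)^3$, first on $M$ and then on manifolds with boundary.

\begin{lemma}\label{free}
If a subgroup $A\cong(\Z/m)^3$ of $G$ acts freely on $M$, then $m$ is bounded.
\end{lemma}

\begin{proof}
The finite subgroups of $\Aut H_1(M;\Z)$ have bounded order. Replacing $A$ by $A^c$ for a bounded $c$, we may assume that $A$ acts trivially on $H_1(M;\Z)$. Put $X=M/A$ and $\Lambda=\Z/m$. Let $b=b_1(M)$, and let $t$ be the order of the torsion subgroup of $H_1(M;\Z)$. Since $\chi(M)=m^3\chi(X)$, we may assume that $\chi(X)=0$.

In the spectral sequence $H^i(A;H^j(M;\Lambda))\Rightarrow H^{i+j}(X;\Lambda)$, consider
$$\tau=d_2\colon H^1(M;\Lambda)\to H^2(A;\Lambda),\qquad \kappa=|\ker\tau|,\qquad \theta=|\operatorname{im}\tau| .$$
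We have $|H^1(X;\Lambda)|=m^3\kappa$. Poincar\'e duality and $\chi(X)=0$ give
$$|H^2(X;\Lambda)|=|H^1(X;\Lambda)|^2/m^2=m^4\kappa^2 .$$
On the other hand $|H^2(A;\Lambda)|=m^6$, so $|E_\infty^{2,0}|=m^6/\theta$. By the Leibniz rule, the subgroup $H^1(A;\Lambda)\otimes\ker\tau\cong(\ker\tau)^3$ of $E_2^{1,1}$ consists of cycles, and no differential lands in $E_2^{1,1}$. Hence $m^4\kappa^2\ge m^6\kappa^3/\theta$, that is,
\begin{equation}\label{count}
\theta\ge m^2\kappa .
\end{equation}

The reductions of integral classes form a subgroup $U\cong\Lambda^b$ of index at most $t$ in $H^1(M;\Lambda)$. By naturality, $\tau(U)$ lies in the image of $H^2(A;\Z)$, which has order $m^3$. So $\theta\le tm^3$, and \eqref{count} gives
$$m^b\le\kappa\theta\le\theta^2/m^2\le t^2m^4 .$$
We may assume that $m>t^2$, and then $b\le4$.

The group $GL(4,\Z)$ has no element of order 7, so $G$ acts trivially on $H^1(M;\Z)$. In the Borel construction of $G$, the transgression of $H^1(M;\Z)$ takes values in $H^2(G;\Z)$. This group is zero because $G$ is perfect. Restricting to $A$, we find $\tau(U)=0$. Thus $\theta\le t$, and \eqref{count} gives $m^2\le t$.
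\end{proof}

\begin{lemma}\label{boundary}
For every $\nu$ there is an $m_0$ with the following property. Let $m\ge m_0$ be a power of a prime $p$. Let $A=(\Z/m)^3$ act freely, preserving orientation, on a compact connected oriented 4-manifold $W$ with $\dim H_*(W;\F_p)\le\nu$. Then $W/A$ has at most two boundary components.
\end{lemma}

\begin{proof}
Put $X=W/A$, and assume $\partial X\neq\emptyset$. By duality $H_3(X;\F_p)\cong H^1(X,\partial X;\F_p)$, and this contains the reduced group $\widetilde H^0(\partial X;\F_p)$. So it is enough to prove that $\dim H_3(X;\F_p)=1$.

The ring $\F_p[A]=\F_p[t_1,t_2,t_3]/(t_1^m,t_2^m,t_3^m)$ is local. The cellular chain complex of $W$ is therefore homotopy equivalent to a free complex $K_*$ whose differentials have entries in the maximal ideal. The rank of $K_j$ is $\dim H_j(X;\F_p)$. This is zero for $j\ge4$. For $j\le3$ it is bounded in terms of $\nu$, by the spectral sequence of the covering, since $H_*(W;\F_p)$ has a filtration with at most $\nu$ trivial factors. As $W$ is connected, $K_0$ has rank one and the entries of the first differential generate the maximal ideal.

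Multiplication by $t_i^\nu$ is zero on homology. Suppose that a chain map $f$ of $K_*$ vanishes below degree $j$. Then $f(K_j)$ consists of cycles, and $t_i^\nu f(K_j)$ consists of boundaries. So $t_i^\nu f$ is homotopic to a map that vanishes in degrees $\le j$. Starting with the identity, we see in four steps that $t_i^{4\nu}$ is null-homotopic.

Suppose now that there is a sequence of examples with $m\to\infty$ and $\operatorname{rank}K_3\ne1$. We may assume that the ranks of the $K_j$ are constant. Let $\mathbb K$ be a nonprincipal ultraproduct of the fields $\F_p$ in the sequence. Write the entries of the differentials and of the three null-homotopies as polynomials in the $t_i$, and pass to the ultraproduct one coefficient at a time. This gives matrices over $R=\mathbb K[[t_1,t_2,t_3]]$. They satisfy the same identities, because in any fixed degree the relations $t_i^m=0$ eventually play no part.

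We obtain a complex $D_*$ of free $R$-modules with the same ranks as $K_*$, whose differentials have entries in the maximal ideal. Its homology is killed by each $t_i^{4\nu}$, so it has finite length. The linear parts of the entries of the first differential still span all linear forms, so $H_0(D_*)=\mathbb K$. By the Acyclicity Lemma, $D_*$ is a minimal free resolution of $\mathbb K$. It is therefore the Koszul complex, whose ranks are $1,3,3,1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} (2)]
Let $Z$ be given by Lemma \ref{abelian}. It has a bounded number of generators, since $G$ has two. We claim that the prime powers $m$ with $(\Z/m)^3\subset Z$ are bounded. Granting this, $Z^c$ has two generators for some bounded $c$. It is central by Lemma \ref{ranktwo}, and it has bounded index. Schur's Theorem then bounds the order of the perfect group $G$.

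To prove the claim, let $m$ be the largest such prime power, say a power of $p$, and suppose that it is large. Write the $p$-part $Z_p$ of $Z$ as a product of cyclic groups, and let $r\ge3$ be the number of factors of order at least $m$. Their product contains a subgroup $A_1\cong(\Z/m)^r$. The elements of order dividing $p$ in $A_1$ form the group
$$B=\{v\in Z_p^{m/p}: v^p=1\}\cong(\Z/p)^r,$$
which is normal in $G$. We call a subgroup $A_1^c$ \emph{deep} if $c$ is bounded. It is isomorphic to $(\Z/m')^r$ with $m/m'$ bounded, and it contains $B$. Every subgroup of bounded index in $A_1$ contains a deep subgroup.

If $B$ acts freely, so does $A_1$, and Lemma \ref{free} bounds $m$. So we assume that the set $S$ of points with nontrivial stabilizer in $B$ is not empty.

\emph{Step 1: $r=3$, and $S$ is a disjoint union of $B$-invariant tori.} Let $F$ be a component of $\Fix v$, where $1\ne v\in B$. It is a point or a surface. By Smith's Inequality, $\chi(F)$ is bounded and some deep subgroup $A\cong(\Z/m')^r$ preserves $F$. Since $SO(4)$ does not contain $(\Z/m')^3$ for $m'>2$, the component $F$ is a surface.

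The subgroup $A_F$ of $A$ that fixes $F$ pointwise rotates a normal plane, so it is cyclic. Thus $A/A_F$ contains $(\Z/m')^{r-1}$ and acts faithfully on $F$. On a closed surface other than the torus, a finite group has a cyclic subgroup whose index is bounded in terms of the Euler characteristic. So $F$ is a torus. After passing to a smaller deep subgroup, $A/A_F$ acts freely on $F$ and has two generators. Hence $r=3$, and every point of $F$ has stabilizer $\langle v\rangle$ in $B$. In particular any two of these tori are equal or disjoint.

\emph{Step 2: the number $k$ of these tori is bounded.} This is close to the estimates for non-free actions in \cite{MS}. We use Borel cohomology with coefficients in $\F_p$. The group $B$ acts freely outside $S$, so $H^j_B(M,S)=0$ for $j>4$. Hence $H^5_B(M)\cong H^5_B(S)$. The left side has bounded dimension, by the spectral sequence of the Borel construction. Each torus $F$ contributes to the right side, because $H^*_B(F)\cong H^*(F/B)\otimes H^*(\Z/p)$.

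\emph{Step 3: $k\le2$.} Choose a deep subgroup $A$ that preserves each torus. Let $W$ be the complement of an $A$-invariant open tubular neighbourhood of $S$. It is connected, and $\dim H_*(W;\F_p)$ is bounded by Step 2. The group $A$ acts freely on $W$, since $B$ does, and $W/A$ has $k$ boundary components. Lemma \ref{boundary} gives $k\le2$.

Since $B$ is normal, $G$ permutes the $k$ tori. Being perfect, it preserves each of them. Its action on one of them has cyclic kernel and solvable image, so $G$ is solvable. This contradiction proves the claim.

Finally, an extendable orientation preserving action of order greater than $48(g-1)$ gives a Hurwitz group of order $84(g-1)$ acting on $M$. This bounds $g$.
\end{proof}

\section{Examples of the most symmetric surfaces}

The first example adapts the one of order $4(g-1)$ in \cite[\S2]{BRWW}. The second is Macbeath's construction of abelian covers \cite{Ma}, carried out inside the Jacobian.

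\begin{example}\label{product}
Place $\Sigma_h$ in $\mathbb R^3$ so that it is invariant under the reflections $\sigma_1,\sigma_2$ in two perpendicular planes and contains a point $w$ of their common line. Let $\gamma$ be the circle of $\Fix\sigma_1$ through $w$, and let $\mu\subset S^1$ be the group of $(g-1)$-th roots of unity. The graph
$$\Theta=(\{w\}\times S^1)\cup(\gamma\times\mu)\subset\Sigma_h\times S^1$$
is connected and has genus $g$. It is invariant under $\mu$ and under the two maps $(\xi,\zeta)\mapsto(\sigma_i\xi,\bar\zeta)$. These generate an orientation preserving group of order $4(g-1)$. The boundary of an invariant regular neighbourhood of $\Theta$ is a surface $\Sigma_g$ whose orientation is preserved as well.
\end{example}

\begin{example}\label{jacobian}
Let $Y$ be a compact Riemann surface of genus $h>1$, embedded in its Jacobian $J\cong T^{2h}$. Every automorphism of $Y$ extends to an affine map of $J$. Let $Y_n$ be the preimage of $Y$ under multiplication by $n$ on $J$. It is connected, because $\pi_1Y\to\pi_1J$ is onto, and its genus $g$ satisfies $g-1=(h-1)n^{2h}$. The lifts of the automorphisms of $Y$ form a group of order $|\Aut Y|\,n^{2h}$, which acts on $(J,Y_n)$ and is faithful on $Y_n$.

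The Bolza curve has $h=2$ and 48 automorphisms. It gives order $48(g-1)$ in $T^4$ for $g=n^4+1$. The Klein quartic has $h=3$ and 168 automorphisms. It gives order $84(g-1)$ in $T^6$ for $g=2n^6+1$. Products with circles carry these examples to all higher dimensions.
\end{example}

\section{Hurwitz groups in dimension five, proof of the sharpness theorem}

Let $Q=PSL(2,7)$ be the automorphism group of the Klein quartic, and let $p\equiv1\pmod 7$ be a prime. The first homology of the quartic with coefficients in $\F_p$ is a sum of two $Q$-modules of dimension three. Let $V$ be one of them. The corresponding cover of the quartic gives a Hurwitz group that is an extension of $Q$ by $V$. The extension splits because $p\nmid168$, so this group is
$$G_p=V\rtimes Q .$$
As $Q$ is perfect, it acts on $V$ with determinant one.

We build a manifold for $G_p$ by joining 5-spheres along circles. Such sums are familiar from the study of $T^3$-actions on 5-manifolds \cite{Oh}. Here the gluing maps twist the torus actions, so that only the action of $V$ survives.

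\begin{definition}
Write $\widehat V=\Hom(V,S^1)\cong\F_p^3$ additively. Let $\mathbf b=(\chi_1,\chi_2,\chi_3)$ be an ordered basis of $\widehat V$. A \emph{$j$-move} keeps $\chi_j$ and replaces the other two $\chi_k$ by $\chi_k+n_k\chi_j$, where the $n_k$ are integers, possibly zero.

Let $S(\mathbf b)$ be the unit sphere of $\mathbb C^3$ with $V$ acting by $z_k\mapsto\chi_k(v)z_k$. For $j=1,2,3$, let $N_j$ be the set where $|z_j|>0.9$. These are tubular neighbourhoods of the three coordinate circles, and their closures are disjoint.
\end{definition}

\begin{lemma}\label{join}
Let a $j$-move take $\mathbf b$ to $\mathbf b'$. There is a $V$-equivariant diffeomorphism from $\partial N_j\subset S(\mathbf b)$ to $\partial N_j\subset S(\mathbf b')$ which, as a self-map of $\partial N_j\cong S^1\times S^3$, is isotopic to the identity.
\end{lemma}

\begin{proof}
Only the residues of the $n_k$ modulo the odd prime $p$ matter, so we may take them even. Keep $z_j$, and send each of the other coordinates $z_k$ to $(z_j/|z_j|)^{n_k}z_k$. This map is equivariant. It is given by a loop in $U(2)$ whose determinant has even degree, and such a loop is null-homotopic in $SO(4)$.
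\end{proof}

To \emph{join} $S(\mathbf b)$ and $S(\mathbf b')$ by the move, we delete $N_j$ from both and glue by this map.

\begin{example}\label{five}
Let $Q$ act on $\widehat V$ by $(h\chi)(v)=\chi(h^{-1}v)$. Fix generators $s_1,s_2$ of $Q$ and a basis $\mathbf b$ of $\widehat V$. By Gaussian elimination there is a number $\ell$, independent of $p$, such that every element of $SL(3,\F_p)$ is a product of $\ell$ elementary matrices. Put $L=3\ell+1$. Inserting trivial moves, we find for $i=1,2$ a sequence of bases
$$\mathbf b=\mathbf b^i_0,\ \mathbf b^i_1,\ \dots,\ \mathbf b^i_L=s_i\mathbf b ,$$
related by moves of types $i,i+1,i+2,i,\dots,i$ modulo 3. For $h\in Q$, the bases $h\mathbf b^i_0,\dots,h\mathbf b^i_L$ are related by the same moves.

For each $h\in Q$, take two copies $S_h^+$ and $S_h^-$ of $S(h\mathbf b)$, and join them by the trivial 3-move. For each $h$ and $i$, join $S_h^+$ to $S^-_{hs_i}$ through a chain of new spheres
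$$S(h\mathbf b^i_1),\ \dots,\ S(h\mathbf b^i_{L-1}),$$
using the chosen moves and the same integers $n_k$ for all $h$. The two ends of this chain use $N_i$, and consecutive moves have different types. So no $N_j$ is used twice in any sphere. The result is a closed 5-manifold $M_p$ with a faithful action of $V$. It is connected because $s_1$ and $s_2$ generate $Q$.

Let $h'\in Q$ send each sphere labelled by $h$ to the corresponding sphere labelled by $h'h$, using the identity map of $S^5$. This respects the gluings. It conjugates the action of $v\in V$ to that of $h'v$, because $(h'\chi)(h'v)=\chi(v)$. So $G_p$ acts smoothly on $M_p$. The action is faithful, since $Q$ permutes the pieces freely.
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part (1) is Example \ref{product}.

For (2), the equalities follow from Example \ref{jacobian} and the Hurwitz bound, once we know that no Hurwitz group acts on $T^4$ or $T^5$. Such a group would be trivial on $H_1$, since $GL(5,\Z)$ has no element of order 7. Its group of lifts would then have the lattice as a central subgroup of finite index. By the theorems of Borel and Schur, the group of lifts would be abelian. This is impossible for a nontrivial perfect quotient.

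For (3), consider the manifolds $M_p$ of Example \ref{five}. The pattern in which the spheres are joined depends only on $Q$, $s_1$, $s_2$ and $\ell$. By Lemma \ref{join}, all the gluing maps are isotopic to the identity. So the $M_p$ are all diffeomorphic to one closed 5-manifold, and $G_p$ acts on it for each of the infinitely many primes $p\equiv1\pmod7$.
\end{proof}

\begin{remark}\label{last}
An element of order 7 in $G_p$ preserves no piece of $M_p$, and adjacent pieces lie in different orbits. So such an element has no fixed point, and $M_p$ contains no invariant surface on which $G_p$ acts with order $84(g-1)$. Thus, unlike Theorem \ref{upper} (2), a proof that $h_5=48$ would have to use the surface as well as the group.
\end{remark}

\end{document}
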